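# Broad stability for point processes: the full range of exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** A point process is discrete stable if a suitably thinned superposition of its independent copies has the original distribution. Such processes are known to be Cox processes directed by strictly stable random measures, and their exponent is at most one. We study the processes for which this identity holds up to an independent Poisson component, the discrete counterpart of a shift. We derive a spectral representation of their probability generating functionals and show that the set of possible exponents is exactly $(0,\infty)\setminus\{3,4,\dots\}$. In particular, the bound $\alpha\le2$ stated in the literature for integer-valued random variables is false. For $\alpha\le 2$ all the processes are constructed explicitly. For $\alpha>2$ they are neither Cox nor infinitely divisible. In this range every spectral measure occurs on a finite phase space, while stationary processes of finite range exist precisely under a moment condition of order $\lfloor\alpha\rfloor$.

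## 1. Introduction

The theory of stable laws, which goes back to Paul Lévy, distinguishes two notions. A random variable $\xi$ is *stable* if for each $n\ge2$ there are constants $a_n>0$ and $b_n$ such that
$$
a_n(\xi_1+\dots+\xi_n)\stackrel{\mathcal D}{=}\xi+b_n, \tag{1}
$$
where $\xi_1,\dots,\xi_n$ are independent copies of $\xi$. It is *strictly stable* if all $b_n$ vanish. Unless $\xi$ is constant, $a_n=n^{-1/\alpha}$ with $\alpha\in(0,2]$.

Steutel and van Harn [13] transferred strict stability to non-negative integers by replacing multiplication with binomial thinning. Davydov, Molchanov and Zuyev [4] treated point processes, for which $a\circ\Phi$ is obtained by retaining each point of $\Phi$ independently with probability $a$. Their main result ([4], Theorem 15) says that the strictly stable processes for this operation are the Cox processes directed by strictly $\alpha$-stable random measures. Hence $\alpha\le 1$. Zanella and Zuyev [15] extended this theorem to scaling by local branching, again with $\alpha\le1$.

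Larger exponents require an analogue of the shift in (1). Under thinning, Poisson laws behave like constants, so the natural analogue is the addition of an independent Poisson variable; see Jørgensen and Kokonendji [5]. The resulting notion of stability for a single integer-valued random variable was introduced independently by Townes [14] and Aldridge [1]. They found the generating functions
$$
\exp\{-\beta(1-z)+\gamma(1-z)^\alpha\}, \tag{2}
$$
together with a logarithmic variant for $\alpha=1$, and determined the parameters allowed for $\alpha\le2$. Both papers state that no solutions exist for $\alpha>2$ and that all solutions are infinitely divisible. We know of no corresponding result for random vectors or point processes.

In this paper we solve the stability equation with Poisson shifts for point processes on a general phase space. Section 2 gives the spectral representation of all solutions (Theorem 3) and excludes the integer exponents $3,4,\dots$. The argument does not assume infinite divisibility, and this is essential: a Poisson component that can be removed from a sum need not be removable from the summands. Example 2, which can be checked by hand, is a solution with $\alpha=5/2$. Thus the classifications in [1, 14] are incomplete.

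Section 3 identifies all solutions with $\alpha\le2$ (Theorem 4). The theorem of [4] is recovered as the case of zero shift.

Section 4 deals with $\alpha>2$. There the logarithm of the generating functional has negative coefficients, so existence is the main difficulty. That such exponentials may still be generating functions was observed for polynomials by Lévy [7]; see also [10] and, for the general notion of quasi-infinite divisibility, [8]. We prove a necessary moment condition (Theorem 7) and a matching existence result (Theorem 12).

In Section 5 we conclude that every non-integer $\alpha>2$ occurs, and we characterise the spectral measures of random vectors and of stationary processes of finite range. For arbitrary spectral measures with $\alpha>2$ our exact criterion remains an infinite system of inequalities. The last example shows that it cannot be reduced to the moment condition alone.

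## 2. Broad stability and spectral representation

Let $X$ be a non-empty locally compact second countable Hausdorff space and $\mathcal B_0$ the family of its relatively compact Borel sets. Denote by $\mathbb M$ the Radon measures on $X$ with the vague topology, and by $\mathbb M_1$ the probability measures. A *signed Radon measure* is a difference of two elements of $\mathbb M$, evaluated on $\mathcal B_0$. All other measures are non-negative unless stated otherwise.

As in [4], fix a measurable set $\mathbb S\subset\mathbb M$ that yields a measurable polar decomposition $\mathbb M\setminus\{0\}=(0,\infty)\times\mathbb S$ and whose finite elements form $\mathbb M_1$.

Let $\mathrm{BM}$ be the family of bounded measurable functions $h\ge0$ that vanish outside a set from $\mathcal B_0$, and let $\mathrm{BM}_1=\{h\in\mathrm{BM}:h\le1\}$. Write $\langle h,\mu\rangle=\int h\,d\mu$. For a point process $\Phi$ with probability generating functional (p.g.fl.) $G_\Phi$, put
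$$
\psi_\Phi[h]=\log G_\Phi[1-h],\qquad h\in \mathrm{BM}_1 .
$$
This functional is non-increasing, finite if $\sup h<1$, and additive under independent superposition. If $\Pi_\nu$ is a Poisson process with intensity measure $\nu$, then
$$
\psi_{a\circ\Phi}[h]=\psi_\Phi[ah],\qquad \psi_{\Pi_\nu}[h]=-\langle h,\nu\rangle .
$$

**Definition 1.** A point process $\Phi$ is *broadly stable* if for each $n\geq2$ there are $a_n\in[0,1]$ and $\nu_n,\nu_n'\in\mathbb M$ such that
$$
a_n\circ(\Phi_1+\dots+\Phi_n)+\Pi_{\nu_n}\stackrel{\mathcal D}{=}\Phi+\Pi_{\nu_n'},
$$
where the $\Phi_i$ are copies of $\Phi$ and all summands are independent.

Equivalently, there are signed Radon measures $b_n$ such that $\psi=\psi_\Phi$ satisfies
$$
n\psi[a_nh]=\psi[h]+\langle h,b_n\rangle . \tag{3}
$$

For non-integer $\alpha>0$ put $N=\lfloor\alpha\rfloor$ and $\varepsilon=(-1)^{N+1}$, and define $c_k$ by
$$
\varepsilon(1-y)^\alpha=\sum_{k\ge0}c_ky^k .
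$$
Then $c_1=-\varepsilon\alpha$, $c_k>0$ for $k>N$, and $c_k\sim k^{-\alpha-1}/|\Gamma(-\alpha)|$. The signs of $c_0,\dots,c_N$ alternate, with $c_N<0$.

**Example 2 (Exponent $5/2$).** Consider
$$
G(z)=\exp\{\tfrac{25}2(z-1)-(1-z)^{5/2}\}.
$$
The coefficients of $z,\dots,z^5$ in $\log G$ and in $60\log(1+z/4)$ are, respectively,
$$
15,\ -\tfrac{15}8,\ \tfrac5{16},\ \tfrac5{128},\ \tfrac3{256}
\qquad\text{and}\qquad
15,\ -\tfrac{15}8,\ \tfrac5{16},\ -\tfrac{15}{256},\ \tfrac3{256}.
$$
For $k\ge5$ we have $c_{k+1}/c_k=(k-5/2)/(k+1)>1/4$, while the ratios of consecutive coefficients of the second series are less than $1/4$ in absolute value. Hence
$$
G(z)=\Big(\frac{4+z}5\Big)^{60}e^{R(z)-R(1)},
$$
where $R$ has non-negative coefficients. So $G$ generates the sum of a $\mathsf{Bin}(60,1/5)$ variable and an independent compound Poisson variable. It satisfies (3) with $a_n=n^{-2/5}$. It is not infinitely divisible, since the coefficient of $z^2$ in $\log G$ is negative.

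Poisson processes are trivially broadly stable. All other solutions are described by the following result.

**Theorem 3 (Spectral representation).** *A point process $\Phi$ is broadly stable and not Poisson if and only if $\psi=\psi_\Phi$ has one of the following forms, where $m$ is a signed Radon measure.*

*(a) For a non-integer $\alpha>0$,*
$$
\psi[h]=-\langle h,m\rangle+\varepsilon\int_{\mathbb S}\langle h,\mu\rangle^\alpha\,\sigma(d\mu), \tag{4}
$$
*where $\sigma\ne0$ and $\int\mu(B)^\alpha\sigma(d\mu)<\infty$ for all $B\in\mathcal B_0$.*

*(b) For $\alpha=1$,*
$$
\psi[h]=-\langle h,m\rangle+\int_{\mathbb M_1}\langle h,\mu\rangle\log\langle h,\mu\rangle\,\sigma(d\mu), \tag{5}
$$
*where $\sigma\neq0$ and $\int\mu(B)(1+|\log\mu(B)|)\,\sigma(d\mu)<\infty$ for all $B\in\mathcal B_0$.*

*(c) For $\alpha=2$,*
$$
\psi[h]=-\langle h,m\rangle+\tfrac12\langle h\otimes h,\kappa\rangle, \tag{6}
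$$
*where $\kappa\ne0$ is a symmetric Radon measure on $X^2$.*

*In each case $a_n=n^{-1/\alpha}$, and $\alpha$, $m$ and $\sigma$ (or $\kappa$) are unique. In particular, the exponent $\alpha$ is never an integer greater than two.*

**Proof.** *Sufficiency.* The difference $n\psi[n^{-1/\alpha}h]-\psi[h]$ equals $(1-n^{1-1/\alpha})\langle h,m\rangle$ in cases (a) and (c), and $-\log n\int\langle h,\mu\rangle\sigma(d\mu)$ in case (b). So (3) holds. Since $\psi$ is not linear, $\Phi$ is not Poisson.

*Necessity. Step 1: homogeneity.* For $h\in\mathrm{BM}_1$, let $\xi_h$ be the number of points that remain when each point $x$ of $\Phi$ is retained with probability $h(x)$. The function
$$
u_h(s)=\psi[sh]=\log\mathbf E(1-s)^{\xi_h}
$$
is analytic on $(0,1)$, and $u_h(0+)=0$. If every $u_h$ were linear, then $\psi[h]=-\mathbf E\langle h,\Phi\rangle$ and $\Phi$ would be Poisson. So $v_h(s)=s^2u_h''(s)$ is not identically zero for some $h$.

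By (3), $nv_h(a_ns)=v_h(s)$. This forces $0<a_n<1$, so we may write $a_n=n^{-1/\alpha_n}$. The continuous function $v_h(s)s^{-\alpha_n}$ is invariant under $s\mapsto a_ns$. Therefore the upper limit of its absolute value as $s\downarrow0$ is positive and finite, and all $\alpha_n$ have a common value $\alpha$.

Now let $h\in\mathrm{BM}_1$ be arbitrary. As a function of $\log s$, $v_h(s)s^{-\alpha}$ has the incommensurable periods $\alpha^{-1}\log2$ and $\alpha^{-1}\log3$, so it is constant. Integrating twice gives
$$
\psi[sh]=\begin{cases}-s\,m(h)+s^\alpha F(h),&\alpha\ne1,\\ sF(h)+\tau(h)\,s\log s,&\alpha=1,\end{cases} \tag{7}
$$
for $0<s<1$, and by continuity for $s=1$. Substitution into (3) yields $m(h)=\langle h,b_2\rangle/(1-2^{1-1/\alpha})$ and $\tau(h)=-\langle h,b_2\rangle/\log2$. Thus $m$ and $\tau$ are given by signed Radon measures, which we denote by the same letters.

Extend $F$ to $\mathrm{BM}$ by the scaling rule implied by (7), namely $F(sh)=s^\alpha F(h)$ for $\alpha\neq1$ and $F(sh)=sF(h)+\langle h,\tau\rangle s\log s$ for $\alpha=1$. By dominated convergence, $F$ is continuous under bounded pointwise convergence of functions that vanish outside a common set from $\mathcal B_0$.

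*Step 2: integer $\alpha\ge2$.* Here $\mathbf Ez^{\xi_h}=e^{p(z)}$, where $p(z)=\langle h,m\rangle(z-1)+a(z-1)^\alpha$ and $a=(-1)^\alpha F(h)$. This function is entire with non-negative coefficients, so $\operatorname{Re}p(re^{i\theta})\le p(r)$ for all $r>0$. Taking $\theta=\pi/\alpha$ and $r\to\infty$ excludes $a<0$. If $\alpha\ge3$, then $\theta=2\pi/\alpha$ gives
$$
\operatorname{Re}p(re^{i\theta})-p(r)=a\alpha\big(1-\cos(2\pi/\alpha)\big)r^{\alpha-1}+O(r^{\alpha-2}),
$$
which excludes $a>0$. Then $F=0$, contrary to the assumption that $\Phi$ is not Poisson.

For $\alpha=2$, differentiating (7) twice at zero gives (6), where $\kappa$ is the second factorial moment measure minus $m\otimes m$. For disjoint $A,B\in\mathcal B_0$, the joint generating function $G(z_1,z_2)$ of $\Phi(A)$ and $\Phi(B)$ is the exponential of a quadratic polynomial. Hence $|G(z_1,z_2)|\le G(|z_1|,|z_2|)$ on $\mathbb C^2$. The choices $(-r,r)$ and $(ir,0)$ with $r\to\infty$ give $\kappa(A\times B)\ge0$ and $\kappa(A\times A)\ge0$. Every rectangle is a finite disjoint union of sets of these two types, so $\kappa\ge0$.

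*Step 3: the Lévy measure.* Let $\alpha$ be non-integer or equal to one, and fix an integer $k>\alpha$ with $k\ge2$. We recover a Lévy measure from finite differences, as in the theory of completely alternating functions [2]. For $f,g\in\mathrm{BM}$ put
$$
\Delta_f^kF(g)=\sum_{j=0}^k(-1)^j\binom kjF(g+jf).
$$
We claim that
$$
\lim_{t\downarrow0}t^{-\alpha}\,\mathbf E\Big[(1-e^{-t\langle f,\Phi\rangle})^ke^{-t\langle g,\Phi\rangle}\Big]=\Delta_f^kF(g). \tag{8}
$$
The expectation is the $k$th difference of $h\mapsto\mathbf Ee^{-t\langle h,\Phi\rangle}=\exp\psi[th_t]$, where $h_t=(1-e^{-th})/t=h+O(t)$. For $\alpha\ne1$, (7) gives
$$
\mathbf Ee^{-t\langle h,\Phi\rangle}=\exp\{-\langle1-e^{-th},m\rangle\}+t^\alpha F(h)+o(t^\alpha).
$$
The first term is a smooth function of $th$, so its $k$th difference is $O(t^k)$. For $\alpha=1$ the expansion is $1+\langle h,\tau\rangle t\log t+tF(h)+o(t)$, and the $k$th difference removes the first two terms. This proves (8).

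We use the continuity theorem for Laplace functionals ([6], Chapter 4). It states that if the Laplace functionals of finite measures on $\mathbb M$ converge on continuous $g\in\mathrm{BM}$ to a limit $L$ with $L(sg)\to L(0)$ as $s\downarrow0$, then $L$ is the Laplace functional of a finite measure on $\mathbb M$. Apply it to the measures $t^{-\alpha}(1-e^{-\langle f,\mu\rangle})^k\,\mathbf P\{t\Phi\in d\mu\}$. We obtain a finite measure $\Lambda_f$ with
$$
\int e^{-\langle g,\mu\rangle}\Lambda_f(d\mu)=\Delta_f^kF(g).
$$
A monotone class argument extends this identity to all $g\in\mathrm{BM}$.

Since $\Delta_f^kF(sf)=O(s^{\alpha-k})$ as $s\to\infty$, the measure $\Lambda_f$ is carried by $U_f=\{\mu:\langle f,\mu\rangle>0\}$. Moreover,
$$
(1-e^{-\langle f',\mu\rangle})^k\Lambda_f(d\mu)=(1-e^{-\langle f,\mu\rangle})^k\Lambda_{f'}(d\mu),
$$
because both sides have the Laplace functional $\Delta_f^k\Delta_{f'}^kF$. Hence the measures $(1-e^{-\langle f,\mu\rangle})^{-k}\Lambda_f(d\mu)$ on $U_f$ agree on overlaps. Countably many $U_f$ cover $\mathbb M\setminus\{0\}$, so there is a unique $\sigma$-finite measure $\Lambda$ on this set with
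$$
\int(1-e^{-\langle f,\mu\rangle})^ke^{-\langle g,\mu\rangle}\Lambda(d\mu)=\Delta_f^kF(g),\qquad f,g\in\mathrm{BM}. \tag{9}
$$
The right-hand side is homogeneous of order $\alpha$ in $(f,g)$. By uniqueness, $\Lambda$ is homogeneous of order $-\alpha$. In polar coordinates it therefore equals $r^{-\alpha-1}dr\,\sigma_0(d\mu)$ for a measure $\sigma_0$ on $\mathbb S$.

Put $\phi(x)=\Gamma(-\alpha)x^\alpha$ for non-integer $\alpha$, and $\phi(x)=x\log x$ for $\alpha=1$. Integrating $(-1)^k\phi^{(k)}(x)=\int_0^\infty e^{-rx}r^{k-\alpha-1}dr$ over $k$ successive increments of length $y$ gives
$$
\sum_{j=0}^k(-1)^j\binom kj\phi(x+jy)=\int_0^\infty(1-e^{-ry})^ke^{-rx}r^{-\alpha-1}dr,\qquad x,y\ge0 . \tag{10}
$$
For non-integer $\alpha$, (10) shows that $\sum_j(-1)^j\binom kjj^\alpha\ne0$. Taking $g=0$ in (9) and cancelling this sum, we get
$$
F(f)=\Gamma(-\alpha)\int\langle f,\mu\rangle^\alpha\sigma_0(d\mu).
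$$
The sign of $\Gamma(-\alpha)$ is $\varepsilon$, so (4) holds with $\sigma=|\Gamma(-\alpha)|\sigma_0$.

*Step 4: $\alpha=1$.* Take $k=2$ and $\sigma=\sigma_0$. Formulas (9) and (10) with $g=0$ give $\tau=\int\mu\,\sigma(d\mu)$. For $h\in\mathrm{BM}$ vanishing outside $B\in\mathcal B_0$, define
$$
F_B(h)=\int_{\{\mu(B)>0\}}\langle h,\mu\rangle\log\frac{\langle h,\mu\rangle}{\mu(B)}\,\sigma(d\mu).
$$
The integral converges absolutely because $\tau(B)<\infty$.

The functional $D=F-F_B$ is continuous in the sense of Step 1 and homogeneous of order one. By (9) and (10), its second differences vanish. So $D(g+tf)$ is affine in $t\ge0$, and dividing by $t\to\infty$ shows that the slope is $D(f)$. Hence $D$ is additive, and $D(h)=-\langle h,m_B\rangle$ for a finite signed measure $m_B$ on $B$.

For Borel $A\subset B$, the function $z\mapsto\psi[\mathbf 1_B-z\mathbf 1_A]$ is non-decreasing. Its derivative at zero is $m_B(A)-\tau(A)$, so $m_B\ge\tau$ on $B$. If $A\subset B\subset B'\in\mathcal B_0$, then
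$$
m_B(A)-m_{B'}(A)=\int\mu(A)\log\frac{\mu(B')}{\mu(B)}\,\sigma(d\mu).
$$
Letting $B'\uparrow X$ gives $\int\mu(B)\log(\mu(X)/\mu(B))\,\sigma(d\mu)\le m_B(B)<\infty$. Thus $\sigma$ is carried by $\mathbb M_1$ and satisfies the integrability condition in (b). The measures $m_{B'}$ decrease to a Radon measure $m\ge\tau$, for which (5) holds.

*Uniqueness.* The exponent is determined by the functions $v_h$. For $\alpha\ne1$, (7) then determines $m$ and $F$, and hence $\kappa$ when $\alpha=2$. By (10), any representation (4) or (5) gives a measure $\Lambda$ satisfying (9), so $\sigma$ is unique. For $\alpha=1$, $m$ is then determined by (5). ∎

Only the equations for $n=2$ and $n=3$ were needed to derive the representation. We call $\sigma$ the *spectral measure* of $\Phi$. For $\alpha>1$, differentiating (7) at zero shows that $m$ is the intensity measure of $\Phi$.

## 3. Cluster representation for exponents up to two

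Call a pair $(m,\sigma)$ or $(m,\kappa)$ as in Theorem 3 *admissible* if the corresponding functional is $\psi_\Phi$ for some point process $\Phi$. Put
$$
\lambda_k=\int_{\mathbb M_1}\mu^{\otimes k}\sigma(d\mu),\qquad\lambda=\lambda_1 .
$$

Let $R_k$ be measures on $X^k$, $k\ge1$, such that for each $B\in\mathcal B_0$ the tuples with a coordinate in $B$ have finite total mass. Superposing the coordinates of independent Poisson processes with intensities $R_k$ gives a Poisson cluster process with the p.g.fl.
$$
G[z]=\exp\sum_{k\ge1}\langle z^{\otimes k}-1,R_k\rangle ; \tag{11}
$$
see [3], Section 6.3.

**Theorem 4.** *For $\alpha\le2$, a pair is admissible if and only if:*

- *for $0<\alpha<1$, the measure $R_1=m+\alpha\lambda$ is non-negative;*
- *for $1\le\alpha<2$, $\sigma$ is carried by $\mathbb M_1$ and $R_1=m-\alpha\lambda$ is non-negative;*
- *for $\alpha=2$, the measure $R_1=m-\kappa(\cdot\times X)$ is non-negative.*

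*For $1\le\alpha<2$ the process is given by (11) with $R_k=c_k\lambda_k$ for $k\ge2$, where $c_k=1/(k(k-1))$ if $\alpha=1$. For $\alpha<1$ it is the superposition of the same cluster process and an independent strictly stable process whose spectral measure is $\sigma$ restricted to $\mathbb S\setminus\mathbb M_1$. For $\alpha=2$ it is given by (11) with $R_2=\kappa/2$ and $R_k=0$ for $k\ge3$. All these processes are infinitely divisible.*

**Proof.** *Necessity.* The case $\alpha=1$ was settled in Step 4 above. Otherwise, differentiate the non-decreasing function $z\mapsto\psi[\mathbf 1_B-z\mathbf 1_A]$ at zero, where $A\subset B\in\mathcal B_0$. This gives $m(A)\ge\kappa(A\times B)$ for $\alpha=2$, and
$$
m(A)\ge\varepsilon\alpha\int_{\{\mu(A)>0\}}\mu(A)\mu(B)^{\alpha-1}\sigma(d\mu)
$$
for non-integer $\alpha$. Let $B\uparrow X$. For $\alpha>1$ use monotone convergence, which also shows that $\sigma$ does not charge infinite measures. For $\alpha<1$ the integrand is dominated by $\mu(A)^\alpha$ and tends to zero on infinite measures.

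*Sufficiency.* Let $\mu\in\mathbb M_1$, $z=1-h$ and $t=\langle h,\mu\rangle=1-\langle z,\mu\rangle$. Then
$$
\varepsilon t^\alpha=\varepsilon\alpha t+\sum_{k\ge2}c_k(\langle z,\mu\rangle^k-1) \tag{12}
$$
for non-integer $\alpha$, and
$$
t\log t=t+\sum_{k\ge2}\frac{\langle z,\mu\rangle^k-1}{k(k-1)} .
$$
For $\alpha<2$ all $c_k$ with $k\ge2$ are positive. Integrating over $\mathbb M_1$ gives (11), and the choice $h=\mathbf 1_B$ verifies the finiteness condition on $(R_k)$. For $\alpha<1$, the remaining part of (4) corresponds to the Cox process directed by $\sum r_i\mu_i$, where $(r_i,\mu_i)$ is a Poisson process on $(0,\infty)\times(\mathbb S\setminus\mathbb M_1)$ with intensity $r^{-\alpha-1}dr\,\sigma(d\mu)/|\Gamma(-\alpha)|$. For $\alpha=2$, expand $(1-z)\otimes(1-z)$ in (6). ∎

The processes with $\alpha=2$ are the Gauss–Poisson processes of Newman [11] and Milne and Westcott [9]. If $X$ is a single point, Theorem 4 gives the parameter ranges and the modified Sibuya clusters found in [1, 14]. The theorem of [4] is contained in the next statement.

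**Corollary 5.** *A broadly stable process that is not Poisson is a Cox process if and only if $\alpha<1$ and $m\ge0$. It is strictly stable if and only if $\alpha<1$ and $m=0$.*

**Proof.** If $\alpha<1$ and $m\ge0$, then (4) is the log-Laplace functional of $m$ plus a strictly stable random measure. Conversely, let $\Phi$ be directed by $\zeta$. By analyticity, the right-hand side of (7) equals $\log\mathbf Ee^{-s\langle h,\zeta\rangle}$ for all $s>0$, so it is convex and non-increasing on $(0,\infty)$. For $\alpha\ge1$ and suitable $h$ it is either strictly concave or tends to $+\infty$. Hence $\alpha<1$, and letting $s\to\infty$ gives $m\ge0$.

Strict stability means $b_n=0$. This is impossible for $\alpha=1$ and is equivalent to $m=0$ otherwise. For $\alpha>1$, $m=0$ would mean that $\Phi$ is empty. ∎

## 4. Exponents greater than two

Throughout this section $\alpha>2$ is not an integer, so $N\ge2$. Since $c_N<0$, the processes are not infinitely divisible and formula (11) does not apply directly.

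Fix $B\in\mathcal B_0$. For $z:B\to[0,1]$, expanding (4) gives
$$
\psi[\mathbf 1_B(1-z)]=\psi[\mathbf 1_B]+\sum_{k\ge1}\langle z^{\otimes k},\rho_k\rangle,\qquad
\rho_k=c_k\int_{\{\mu(B)>0\}}\mu(B)^{\alpha-k}(\mu|_B)^{\otimes k}\sigma(d\mu),
$$
with $m|_B$ added to $\rho_1$. For any symmetric signed measures $\rho_k$ with summable total variations, the exponential formula reads
$$
\exp\sum_{k\ge1}\langle z^{\otimes k},\rho_k\rangle=1+\sum_{n\ge1}\frac{\langle z^{\otimes n},J_n\rangle}{n!},\qquad
J_n=\sum_\pi\bigotimes_{I\in\pi}|I|!\,\rho_{|I|}, \tag{13}
$$
where $\pi$ runs over the partitions of $\{1,\dots,n\}$. Up to a positive factor, the $J_n$ must be the Janossy measures of the process in $B$. Conversely, non-negative $J_n$ define point processes on the sets $B$, and these are consistent because they come from one functional. Therefore *$(m,\sigma)$ is admissible if and only if $J_n\ge0$ for all $n$ and $B$.* We now turn this criterion into explicit conditions.

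**Lemma 6.** *Let $\sigma'$ be a $\sigma$-finite measure on $\mathbb M$, $\nu\in\mathbb M$ and $B\in\mathcal B_0$. Suppose that $\int\mu(A)^N\sigma'(d\mu)\le C\nu(A)^N$ for all Borel $A\subset B$. Then $\sigma'$-almost every $\mu$ has a jointly measurable density $f(\mu,x)$ with respect to $\nu$ on $B$, and $\int f(\mu,x)^N\sigma'(d\mu)\le C$ for all $x\in B$.*

**Proof.** Take refining finite partitions that generate the Borel subsets of $B$. On a cell $A$ of the $n$th partition put $f_n(\mu,\cdot)=\mu(A)/\nu(A)$, or zero if $\nu(A)=0$. Then $\int f_n^N\,d\sigma'\le C$. For almost every $\mu$, the $f_n(\mu,\cdot)$ form a martingale under $\nu|_B$. The integrals $\int_Bf_n^N\,d\nu$ increase in $n$ and have $\sigma'$-integral at most $C\nu(B)$. So the martingale is bounded in $L^N(\nu|_B)$ for almost every $\mu$, and it converges to a density of $\mu|_B$. Put $f=\liminf f_n$ and apply Fatou's lemma. ∎

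**Theorem 7.** *If $(m,\sigma)$ is admissible, then for each $B\in\mathcal B_0$ there is a constant $C_B$ such that*
$$
\int\mu(A)^N\mu(B)^{\alpha-N}\sigma(d\mu)\le C_B\,m(A)^N\qquad\text{for all Borel }A\subset B. \tag{14}
$$
*In particular, $\sigma$-almost every $\mu$ is absolutely continuous with respect to $m$.*

**Proof.** Put $M_k=\int_{\{\mu(B)>0\}}\mu(A)^k\mu(B)^{\alpha-k}\sigma(d\mu)$. The value $M_0$ is finite, does not depend on $A$, and may be assumed positive. Below, $C$ denotes constants independent of $A$. By Hölder's inequality, $M_j\le CM_k^{j/k}$ for $j\le k$. The series
$$
\exp\Big\{m(A)z+\sum_{k\ge1}c_kM_kz^k\Big\} \tag{15}
$$
is a positive multiple of $\mathbf E[z^{\Phi(A)};\Phi(B\setminus A)=0]$, so its coefficients are non-negative.

We first show that $M_1\le Cm(A)$. If $N$ is odd, then $c_1=-\alpha$, and this follows from the coefficient of $z$. If $N$ is even, then $c_1=\alpha$ and $c_2<0$. Consider $t\circ\Phi$, which corresponds to the pair $(tm,t^\alpha\sigma)$. Its coefficient of $z^2$, together with $M_2\ge M_1^2/M_0$, gives
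$$
(2|c_2|/M_0)^{1/2}\,t^{\alpha/2}M_1\le t\,m(A)+\alpha t^\alpha M_1 .
$$
It suffices to fix a small $t$.

Now let $2\le k\le N$ have the parity of $N$, so that $c_k<0$. Assume that $M_j\le Cm(A)^j$ for $j\le\max(k-2,1)$. The coefficient of $z^k$ in (15) yields
$$
|c_k|M_k\le C\big(m(A)M_{k-1}+m(A)^k\big)\le C\big(m(A)M_k^{1-1/k}+m(A)^k\big).
$$
Hence $M_k\le Cm(A)^k$, and by Hölder's inequality $M_j\le Cm(A)^j$ for all $j\le k$. Induction in steps of two reaches $k=N$. The last assertion follows from Lemma 6. ∎

The converse rests on two positivity lemmas. For a power series $H$ in $z_1,\dots,z_n$ and $T\subset\{1,\dots,n\}$, let $H(T)$ be the coefficient of $\prod_{i\in T}z_i$. Write $H\preceq K$ if $H(T)\le K(T)$ for all $T$. This order is preserved under multiplication by a series $\succeq0$. With $y=z_1+\dots+z_n$ we have $(yH)(T)=\sum_{i\in T}H(T\setminus\{i\})$.

The first lemma is in the spirit of Pólya's theorem on positive polynomials [12]. What matters here is that its threshold does not depend on $n$.

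**Lemma 8.** *Let $C>0$ and let $Q$ be a polynomial with non-negative coefficients. There is $\beta_0=\beta_0(C,Q)$ such that, for every $n$, the relations $H\succeq0$ and $yH\preceq CH$ imply*
$$
e^{\beta y-Q(y)}H\succeq0\qquad\text{for all }\beta\ge\beta_0 .
$$

**Proof.** Let $\beta\ge1$ and $K=e^{\beta y}H$. Then $0\preceq y^jK\preceq C^jK$ for all $j$. Fix $T$. If $K(T)=0$, then all $(y^jK)(T)$ vanish and there is nothing to prove. Otherwise put $\ell(P)=(P(y)K)(T)/K(T)$ for a power series $P$. We have $0\le\ell(y^j)\le C^j$, and we need $\ell(e^{-Q})\ge0$.

Choose a random subset $U\subset T$ with probabilities $\beta^{|U|}H(T\setminus U)/K(T)$. Counting ordered $j$-tuples of distinct elements of $U$ shows that
$$
\ell(y^j)=\beta^{-j}\,\mathbf E\big[|U|(|U|-1)\cdots(|U|-j+1)\big].
$$
Let $r=|U|/\beta$. Expressing powers through falling factorials, we obtain $\mathbf EP(r)=\ell(P)+O(1/\beta)$ for each polynomial $P$, with a constant that depends only on $P$ and $C$.

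Put $q=Q(C)$, so that $0\le\ell(Q^j)\le q^j$. Fix an even $J$ with $\sum_{j>J}q^j/j!\le e^{-q}/2$. The polynomial $E(x)=\sum_{j\le J}(-x)^j/j!$ satisfies $E(x)\ge e^{-x}$ for $x\ge0$. By Jensen's inequality,
$$
\begin{aligned}
\ell(e^{-Q})&\ge\mathbf E\,E(Q(r))-\tfrac12e^{-q}-O(1/\beta)\\
&\ge e^{-\mathbf EQ(r)}-\tfrac12e^{-q}-O(1/\beta)\ \ge\ \tfrac12e^{-q}-O(1/\beta).
\end{aligned}
$$
The constants depend only on $C$ and $Q$, which proves the claim. ∎

The second lemma supplies series $H$ to which the first applies.

**Lemma 9.** *Let $Y$ be a random subset of $\{1,\dots,n\}$ with $\mathbf P\{i\in Y\}\ge p>0$ for all $i$. Let $s=2/p$, $\theta>0$ and*
$$
H=\exp\Big\{-s\,\mathbf E\log\Big(1-\theta\sum_{i\in Y}z_i\Big)\Big\}.
$$
*Then $H\succeq0$ and $yH\preceq(s-1)\theta^{-1}H$.*

**Proof.** Both claims are clear at $T=\varnothing$, so fix $T$ with $|T|=l\ge1$. Let $\gamma_A$, $A\subset T$, be independent gamma variables with unit scale and shapes $s_A=s\,\mathbf P\{Y\cap T=A\}$, where shape zero means $\gamma_A=0$. Put
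$$
V_i=\sum_{A\ni i}\gamma_A,\qquad S=\sum_A\gamma_A,\qquad w=\prod_{i\in T}V_i,\qquad R=\sum_{i\in T}\frac1{V_i}.
$$
With $z_i=0$ outside $T$, we have $H=\mathbf E\exp\{\theta\sum_i z_iV_i\}$. Hence $H(T)=\theta^l\,\mathbf Ew\ge0$ and $(yH)(T)=\theta^{l-1}\,\mathbf E[wR]$. It remains to show that $\mathbf E[wR]\le(s-1)\mathbf Ew$.

A gamma variable $\gamma$ of shape $a$ satisfies the standard identity $\mathbf E[\gamma P''(\gamma)+(a-\gamma)P'(\gamma)]=0$ for polynomials $P$. Apply it to $w$ in each variable $\gamma_A$ and sum:
$$
\mathbf E\sum_A\big(\gamma_A\partial_A^2w+s_A\partial_Aw-\gamma_A\partial_Aw\big)=0 .
$$
Let $R_A=\sum_{i\in A}1/V_i$. Then $\partial_Aw=wR_A$, $\sum_A\gamma_AR_A=l$ and $\sum_As_AR_A\ge spR=2R$. By the Cauchy–Schwarz inequality,
$$
\sum_A\gamma_A\partial_A^2w=w\Big(\sum_A\gamma_AR_A^2-R\Big)\ge w\Big(\frac{l^2}S-R\Big).
$$
Therefore $\mathbf E[wR]\le l\,\mathbf Ew-l^2\,\mathbf E[w/S]$.

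The variable $S$ is gamma with shape $s$ and is independent of $w/S^l$. So $\mathbf E[w/S]=\mathbf Ew/(s+l-1)$, and
$$
\mathbf E[wR]\le\frac{l(s-1)}{s+l-1}\,\mathbf Ew\le(s-1)\mathbf Ew . \qquad∎
$$

**Definition 10.** A spectral measure $\sigma$ has *finite range* if it is carried by $\mathbb M_1$ and for each $B\in\mathcal B_0$ there is $B'\in\mathcal B_0$, $B'\supset B$, such that $\mu(B')=1$ for $\sigma$-almost all $\mu$ with $\mu(B)>0$.

On a compact space every spectral measure has finite range. In general, finite range implies $\sigma\{\mu:\mu(B)>0\}\le\int\mu(B')^\alpha\sigma(d\mu)<\infty$, so $\lambda$ is a Radon measure. We consider the following condition: for each $B\in\mathcal B_0$ there is $C_B$ such that
$$
\int\mu(A)^N\sigma(d\mu)\le C_B\,\lambda(A)^N\qquad\text{for all Borel }A\subset B. \tag{16}
$$

The next lemma builds a finite point process that absorbs the negative coefficients in a bounded region. It plays the part of the binomial factor in Example 2.

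**Lemma 11.** *Let $\sigma$ have finite range and satisfy (16). Let $B\in\mathcal B_0$ with $\lambda(B)>0$, and let $b,\eta>0$. There are $\beta<\infty$ and signed measures $\rho_k$ on $B^k$ with summable total variations such that, on $B^k$,*
$$
\rho_1\le\beta\lambda,\qquad\rho_k\le-b\lambda^{\otimes k}\ \ (2\le k\le N),\qquad 0\le\rho_k\le\eta c_k\lambda_k\ \ (k>N),
$$
*and $\exp\sum_k\langle z^{\otimes k}-1,\rho_k\rangle$ is the p.g.fl. of a finite point process on $B$.*

**Proof.** Let $M=\sigma\{\mu:\mu(B)>0\}$, and draw $\mu$ from the restriction of $\sigma/M$ to this set. By Lemma 6, $\mu$ has a density $f$ with respect to $\lambda$ on $B$, with $\mathbf Ef(x)^2$ bounded. Also $\mathbf Ef(x)=1/M$ for all $x\in B$ outside a $\lambda$-null set, which we discard.

By the Paley–Zygmund inequality, the random set $Y=\{x:f(x)\ge1/(2M)\}$ contains each $x$ with probability at least some $p>0$. Put $P_k(x_1,\dots,x_k)=\mathbf P\{x_1,\dots,x_k\in Y\}$. Then
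$$
\lambda_k\ge M(2M)^{-k}P_k\,\lambda^{\otimes k}\qquad\text{on }B^k .
$$
Let $s=2/p$. For $k>N$ the $c_k$ are positive and decay polynomially, so there is $\theta\in(0,1]$ with $s\theta^k/k\le\eta c_kM(2M)^{-k}$ for all $k>N$. Let $Q(y)=(b+s)\sum_{k=2}^Ny^k$, and take $\beta_0$ from Lemma 8 with $C=(s-1)/\theta$. Define
$$
\rho_k=\Big(\frac{s\theta^k}kP_k+\beta_0\mathbf 1_{\{k=1\}}-(b+s)\mathbf 1_{\{2\le k\le N\}}\Big)\lambda^{\otimes k}\qquad\text{on }B^k .
$$
The stated bounds hold with $\beta=\beta_0+s$. The total variations are summable because $\lambda_k(B^k)\le M$.

The density of the measure $J_n$ from (13) at $(x_1,\dots,x_n)$ is the coefficient of $z_1\cdots z_n$ in $e^{\beta_0y-Q(y)}H$. Here $H$ is the series of Lemma 9 for the random set $\{i:x_i\in Y\}$. Lemmas 8 and 9 show that this coefficient is non-negative. Normalising the $J_n$ gives the required process. ∎

We can now state the existence theorem.

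**Theorem 12.** *Let $\alpha>2$ be a non-integer and let $\sigma$ have finite range. There is an admissible pair $(m,\sigma)$ in which $m$ has a locally bounded density with respect to $\lambda$ if and only if (16) holds.*

**Proof.** *Necessity.* Apply (14) with $B'$ in place of $B$ to the subsets $A$ of $B$.

*Sufficiency.* Take a locally finite partition of $X$ into sets $X_i\in\mathcal B_0$ and discard the $\lambda$-null ones. Write $i\sim j$ if $\lambda_2(X_i\times X_j)>0$. This relation is symmetric and reflexive. By the finite range assumption, the number $d_i$ of indices $j\sim i$ is finite. The sets $B_i=\bigcup_{j\sim i}X_j$ form a locally finite family in $\mathcal B_0$, and $\sigma$-almost every $\mu$ with $\mu(X_i)>0$ is carried by $B_i$.

By (16) and Hölder's inequality, $\lambda_k\le C_i\lambda^{\otimes k}$ on rectangles in $B_i^k$ for $k\le N$, and hence on all of $B_i^k$. So there are constants $b_i>0$ with
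$$
|c_k|\lambda_k\le\sum_ib_i(\lambda|_{B_i})^{\otimes k},\qquad2\le k\le N .
$$
Put $\eta_i=1/\max_{j\sim i}d_j$, so that $\sum_i\eta_i\mathbf 1_{B_i}\le1$. Lemma 11 applied to $(B_i,b_i,\eta_i)$ gives constants $\beta_i$, measures $\rho_k^i$ and finite point processes $\Xi_i$, which we take to be independent. Define
$$
m=\Big(\alpha+\sum_i\beta_i\mathbf 1_{B_i}\Big)\lambda,\qquad R_1=m+c_1\lambda-\sum_i\rho_1^i,\qquad R_k=c_k\lambda_k-\sum_i\rho_k^i\quad(k\ge2).
$$
By the choice of $b_i$ and $\eta_i$, all $R_k$ are non-negative. The total mass that they give to tuples with a coordinate in $B\in\mathcal B_0$ is at most
$$
m(B)+\lambda(B)\sum_{k\ge1}k|c_k|+\sum_{i:\,B_i\cap B\ne\varnothing}\ \sum_{k\ge1}\|\rho_k^i\|<\infty .
$$
Let $\Xi$ be the cluster process (11), independent of the $\Xi_i$. The superposition $\Xi+\sum_i\Xi_i$ is locally finite, and the logarithm of its p.g.fl. is
$$
\langle z-1,m\rangle+\sum_{k\ge1}c_k\langle z^{\otimes k}-1,\lambda_k\rangle .
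$$
By (12), this is (4) with $h=1-z$. ∎

## 5. Stable vectors and stationary processes

A point process on a finite set is a random vector with non-negative integer components. In this case (16) is automatic: there are finitely many sets $A$, and $\lambda(A)=0$ implies $\mu(A)=0$ for $\sigma$-almost all $\mu$. Theorems 3, 4 and 12 give the following result. For its second assertion, place all points at one site.

**Corollary 13 (The range of exponents).** *If $X$ is finite and $\alpha>0$ is not an integer, then every non-zero finite measure on the simplex $\mathbb M_1$ is the spectral measure of a broadly stable vector with exponent $\alpha$. On every phase space, the set of exponents of broadly stable processes that are not Poisson is exactly*
$$
(0,\infty)\setminus\{3,4,5,\dots\}.
$$

**Example 14 (Random variables).** Let $\alpha>2$ be a non-integer and $\varepsilon\gamma>0$. The set of $\beta$ for which (2) is a generating function is non-empty by Corollary 13. It is closed, it is preserved under increasing $\beta$, and it consists of positive numbers because $\beta$ is the mean. So it is a half-line $[\beta_*,\infty)$ with $0<\beta_*<\infty$. These laws are exactly the ones missing from [1, 14]. Their factorial moments of orders up to $N$ equal those of the Poisson law with mean $\beta$, and the next moment is infinite.

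For stationary processes on $\mathbb R^d$ with $\alpha>2$, the measure $m$ is a multiple of the Lebesgue measure $|\cdot|$. The restriction on $m$ in Theorem 12 then disappears.

**Theorem 15.** *Let $\alpha>2$ be a non-integer and let $\sigma\ne0$ be a translation invariant spectral measure of finite range on $\mathbb R^d$. There is a stationary broadly stable process with exponent $\alpha$ and spectral measure $\sigma$ if and only if, for some $C$,*
$$
\int\mu(A)^{\lfloor\alpha\rfloor}\sigma(d\mu)\le C|A|^{\lfloor\alpha\rfloor}\qquad\text{for all Borel }A\subset[0,1]^d .
$$

**Proof.** By invariance, $\lambda$ is a positive multiple of the Lebesgue measure. By invariance and Minkowski's inequality, the displayed condition is equivalent to (16). Necessity now follows from Theorem 12.

For sufficiency, take the unit lattice cubes as the sets $X_i$ in the proof of that theorem. The constants $b_i$, $\eta_i$ and $\beta_i$ can be chosen independent of $i$, so $m$ has a bounded density. Adding an independent Poisson process makes this density constant, and then (4) is translation invariant. ∎

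**Example 16 (Shifts of one measure).** Let $\mu_0$ be a compactly supported probability measure on $\mathbb R^d$, and let $\sigma$ be the image of the Lebesgue measure under $y\mapsto\mu_0(\cdot-y)$. For non-integer $\alpha>2$, a stationary process with this spectral measure exists *if and only if $\mu_0$ has a density in $L^{\lfloor\alpha\rfloor}$*.

Indeed, the condition of Theorem 15 says that the functions $y\mapsto\mu_0(A-y)/|A|$ are bounded in $L^N$. If $\mu_0$ has a density in $L^N$, this follows from Minkowski's inequality. Conversely, let $A$ run through cubes shrinking to the origin and use weak compactness in $L^N$.

By (4), the restrictions of such a process to sufficiently distant sets are independent. Its factorial moment measures of orders up to $N$ are those of a Poisson process, so it is simple.

The final example shows that the necessary condition (14) does not by itself guarantee that $\sigma$ occurs.

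**Example 17 (A spectral measure that does not occur).** Let $2<\alpha<3$ and $X=\{0\}\cup\{1/j:j\ge1\}\subset\mathbb R$. Let $\sigma$ give mass $w_j=j^{-3/2}$ to
$$
\mu_j=(1-t_j)\delta_0+t_j\delta_{1/j},\qquad t_j=\tfrac12j^{-1/2}.
$$
The measure $\nu$ with atoms $\nu(\{x\})=(\int\mu(\{x\})^2\sigma(d\mu))^{1/2}$ is finite, since $\nu(\{1/j\})=j^{-5/4}/2$. By Minkowski's inequality, (14) holds with $\nu$ in place of $m$.

Suppose that some pair $(m,\sigma)$ is admissible. Let $q_0$ and $q_j$ be the masses of the finite measure $m+\alpha\lambda$ at $0$ and $1/j$; they are positive. By (13), the probability that $\Phi$ consists of one point at each of $0,1,1/2,\dots,1/n$ is a positive multiple of
$$
q_0-2|c_2|\sum_{j\le n}\frac{w_jt_j(1-t_j)}{q_j}.
$$
Hence $\sum_jw_jt_j/q_j<\infty$. Since $\sum_jq_j<\infty$, the Cauchy–Schwarz inequality gives $\sum_j(w_jt_j)^{1/2}<\infty$. This is false, because $w_jt_j=j^{-2}/2$. So, in contrast to the finite case, no Poisson component makes this $\sigma$ admissible.

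For $\alpha>2$ we do not have a closed form of the criterion $J_n\ge0$ when the range is infinite or when $m$ is not locally dominated by a multiple of $\lambda$.
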